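# An exact formula for Gorenstein levels of complexes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Awadalla and Marley proved that the level of a complex $M$ with respect to the Gorenstein projective modules is at least $\operatorname{Gpd}M-\sup M+1$. We replace this inequality by an equality, valid for every bounded complex and every resolving subcategory. We deduce a stronger lower bound in terms of maps between syzygies. It determines the level up to a factor of $2$, and this factor is optimal. We also answer a question of Awadalla and Marley: the levels of a perfect complex with respect to all Gorenstein projective modules and with respect to the finitely generated ones can differ by any amount.

## 1. Introduction

Let $\mathcal A$ be an abelian category with enough projectives, and let $\mathcal P$ be its class of projective objects. Let $\mathcal X\subseteq\mathcal A$ be *resolving*: it contains $\mathcal P$ and is closed under direct summands, extensions and kernels of epimorphisms. The main examples are the class $\mathsf G$ of Gorenstein projective modules in $\operatorname{Mod}R$ [H, Theorem 2.5] and, for noetherian $R$, the class $\widetilde{\mathsf G}$ of finitely generated ones in $\operatorname{mod}R$.

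Complexes are graded homologically, and $M$ denotes a nonzero object of $\mathsf D^b(\mathcal A)$. We write $\operatorname{level}^{\mathcal X}M$ for its level in the sense of [ABIM], and $\dim_{\mathcal X}M$ for its $\mathcal X$-resolution dimension. Thus $\dim_{\mathsf G}=\operatorname{Gpd}$.

### Previously known results

The main theorem of Awadalla and Marley [AM, Theorem 3.3] is the inequality

$$\operatorname{level}^{\mathcal X}M\ \ge\ \dim_{\mathcal X}M-\sup M+1 \tag{1}$$

for $\mathcal X=\mathsf G$ and $\mathcal X=\widetilde{\mathsf G}$. Mifune [M, Theorem 1.3] extended (1) to resolving subcategories such that each $X\in\mathcal X$ embeds in an object of $\mathcal X\cap\mathcal X^\perp$ with cokernel in $\mathcal X$. For projective modules, Altmann, Grifo, Montaño, Sanders and Vu [AGMSV, Theorem 2.1] proved a stronger bound, which uses gaps in the homology of $M$.

In the other direction, one has

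$$\operatorname{level}^{\mathcal X}M\ \le\ \max\{2,\ \max_i\dim_{\mathcal X}H_i(M)+1\}. \tag{2}$$

This comes from [AAITY, Theorem 4.1]; see [HMT, Lemma 2.4], and also [CKLNS] and [N]. Christensen, Kekkou, Lyle, Nason and Soto Levins [CKLNS] showed that a commutative noetherian ring is Gorenstein if the $\widetilde{\mathsf G}$-levels of its perfect complexes are bounded. Hiramatsu, Mifune and Takahashi [HMT] extended this to semidualizing modules.

### New results

A *ghost* is a morphism in $\mathsf D^b(\mathcal A)$ that is zero on homology. Let $\mathcal H_{\mathcal X}$ be the class of objects of $\mathsf D^b(\mathcal A)$ all of whose homology objects lie in $\mathcal X$. Put

$$g_{\mathcal X}(M)=\inf\{n\ge0\mid \text{every composite of $n$ ghosts starting at $M$ factors through an object of }\mathcal H_{\mathcal X}\}.$$

For $n=0$ the condition means $M\in\mathcal H_{\mathcal X}$. For each $n$ it suffices to test one morphism, which does not depend on $\mathcal X$ (Section 2).

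**Theorem A.** *One has*
$$\operatorname{level}^{\mathcal X}M=g_{\mathcal X}(M)+1,$$
*unless $M\in\mathcal H_{\mathcal X}$ and $M\not\cong H(M)$. In that case the level is $2$.*

For $\mathcal X=\mathcal P$ this amounts to J. D. Christensen's description of projective level by ghosts [JC]. The point of Theorem A is that ordinary ghosts compute the level for every $\mathcal X$. Neither $\mathcal X$-ghosts nor $\mathcal X$-approximations are needed.

For a bound in terms of objects of $\mathcal A$, let $P$ be a projective resolution of $M$ and put $C_i(P)=\operatorname{coker}\partial_{i+1}$. Comparing $P_{\ge a}$ with a projective resolution of $C_a(P)$ gives maps

$$\theta^n_a\colon C_{a+n}(P)\longrightarrow\Omega^nC_a(P)\qquad(a\in\mathbb Z,\ n\ge0).$$

Define

$$\delta_{\mathcal X}(M)=\inf\{n\ge0\mid\theta_a^n\text{ factors through an object of $\mathcal X$ for every }a\}.$$

**Theorem B.** *One has*
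$$\dim_{\mathcal X}M-\sup M+1\ \le\ \delta_{\mathcal X}(M)+1\ \le\ \operatorname{level}^{\mathcal X}M\ \le\ \max\{2,\,2\delta_{\mathcal X}(M)\}.$$
*The factor $2$ is optimal, even for $\mathcal X=\mathsf G$ over polynomial rings.*

The first inequality uses only the index $a=\sup M$. In particular, (1) holds without Mifune's hypothesis. The other indices give the gap theorem of [AGMSV] for every resolving subcategory.

**Corollary C.**

1. *Let $a<b$. If $H_i(M)=0$ for $a<i<b$ and $C_{b-1}(P)\notin\mathcal X$, then $\operatorname{level}^{\mathcal X}M\ge b-a+1$.*
2. *Let $L$ be a projective resolution of an object $N\in\mathcal A\setminus\mathcal X$. For every $b\ge1$,*
$$\operatorname{level}^{\mathcal X}(L_b\to\cdots\to L_0)=\min\{b,\dim_{\mathcal X}N\}+1.$$
3. *One has $\operatorname{level}^{\mathcal X}M\le2$ if and only if, for every $i$, the canonical epimorphism $C_i(P)\to\operatorname{im}\partial_i$ factors through an object of $\mathcal X$.*

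For example, let $L$ be the minimal free resolution of the residue field of a non-Gorenstein noetherian local ring. Then $L_{\le b}$ has $\mathsf G$-level and $\widetilde{\mathsf G}$-level exactly $b+1$. For this complex (1) gives only the lower bound $1$, and (2) gives $\infty$. So no function of the right side of (1) bounds the level from above, in contrast with Theorem B.

Awadalla and Marley asked whether $\operatorname{level}^{\mathsf G}M=\operatorname{level}^{\widetilde{\mathsf G}}M$ whenever $M$ has finitely generated homology [AM, Question 3.6]. They proved this for modules.

**Theorem D.**

1. *Let $k$ be a field and $R=k[x,y,z,w]/\big((x,y)^2+(z,w)^2\big)$. For each $m\ge1$ there is a perfect $R$-complex $F$ with*
$$\operatorname{level}^{\mathsf G}F=m+1\qquad\text{and}\qquad\operatorname{level}^{\widetilde{\mathsf G}}F=2m+1.$$
2. *Let $R$ be commutative noetherian and $M\in\mathsf D^b(\operatorname{mod}R)$. If every $H_i(M)$ has finite Gorenstein projective dimension, then the two levels of $M$ agree. In particular, they always agree over a Gorenstein local ring.*

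Part (1) uses a ring that has non-projective Gorenstein projective modules, but no finitely generated ones. The existence of such rings is due to Kimura, Mifune, Otake and Takahashi [KMOT]. We verify directly the properties we need; the new assertion is the one about levels.

## 2. Preliminaries

Write $\mathsf D=\mathsf D^b(\mathcal A)$ and $\mathcal H=\mathcal H_{\mathcal X}$. A *resolution* of an object of $\mathsf D$ is a bounded below complex of projectives isomorphic to it. Morphisms in $\mathsf D$ out of a resolution are homotopy classes of chain maps.

We write $Z_i$, $B_i$ and $C_i$ for cycles, boundaries and cokernels. The brutal truncations of $P$ are the subcomplex $P_{\le i}$ and the quotient $P_{\ge i}$. The soft truncation is
$$\tau_{\le i}P=(0\to C_i(P)\to P_{i-1}\to\cdots).$$
If $P$ resolves $M$, then $\dim_{\mathcal X}M$ is the least $n\ge\sup M$ with $C_n(P)\in\mathcal X$, and $C_n(P)\in\mathcal X$ for all larger $n$ [M, Lemma 3.2].

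**Levels.** For classes $\mathcal U,\mathcal V\subseteq\mathsf D$, let $\mathcal U*\mathcal V$ consist of the objects $Y$ in triangles $U\to Y\to V\to\Sigma U$ with $U\in\mathcal U$ and $V\in\mathcal V$. This operation is associative.

Let $[\mathcal X]$ consist of the objects isomorphic to a bounded complex with zero differential and terms in $\mathcal X$. It is closed under summands: if $U$ is a retract of a complex $Y$ with zero differential, then $U\to Y=H(Y)\to H(U)$ is an isomorphism in $\mathsf D$. Writing $\operatorname{smd}$ for closure under summands, we have

$$\operatorname{level}^{\mathcal X}M\le n\iff M\in\operatorname{smd}\big([\mathcal X]^{*n}\big);$$

see [ABIM, Section 2]. For modules, it makes no difference whether levels are computed in $\mathsf D$ or in the unbounded derived category [ABIM, Lemma 2.4].

An *$\mathcal X$-filtration of length $n$* of a bounded complex $Y$ is a chain of graded subobjects
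$$0=Y^0\subseteq\cdots\subseteq Y^n=Y$$
such that $\partial Y^s\subseteq Y^{s-1}$ and all terms of $Y^s/Y^{s-1}$ lie in $\mathcal X$. If one exists, then $Y\in[\mathcal X]^{*n}$.

**Ghosts.** The ghost lemma [K] says that a composite of $n$ ghosts starting at an object of $\operatorname{smd}([\mathcal P]^{*n})$ is zero.

We use Adams towers as in [JC]. Put $M^{(0)}=M$, and choose triangles

$$P^{(n)}\to M^{(n)}\to M^{(n+1)}\to\Sigma P^{(n)}$$

with $P^{(n)}\in[\mathcal P]$ and with the first map epic on homology. Then $\gamma_n\colon M\to M^{(n)}$ is a composite of $n$ ghosts. By the octahedral axiom its fibre lies in $[\mathcal P]^{*n}$. By the ghost lemma, every composite of $n$ ghosts starting at $M$ therefore factors through $\gamma_n$. Since $\gamma_{n+1}$ also factors through $\gamma_n$, we obtain

$$g_{\mathcal X}(M)\le n\iff\gamma_n\text{ factors through an object of }\mathcal H. \tag{3}$$

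The object $H_{i+n}(M^{(n)})$ is an $n$th syzygy of $H_i(M)$. Hence $g_{\mathcal X}(M)\le\max_i\dim_{\mathcal X}H_i(M)$, so Theorem A also contains (2).

## 3. Proof of Theorem A

**Lemma 3.1.** *If $Q$ resolves an object of $\mathcal H$, then all $B_i(Q)$ and $C_i(Q)$ lie in $\mathcal X$.*

*Proof.* These objects vanish for $i\ll0$. Use ascending induction and the exact sequences
$$0\to H_i(Q)\to C_i(Q)\to B_{i-1}(Q)\to0,\qquad 0\to B_i(Q)\to Q_i\to C_i(Q)\to0.\qquad\square$$

This observation also underlies the proof of (2) in [N]. The next two lemmas are the key steps.

**Lemma 3.2.** $\mathcal H*\mathcal H\subseteq[\mathcal P]*\mathcal H$.

*Proof.* Let $J'\to Y\to J''\to\Sigma J'$ be a triangle with $J',J''\in\mathcal H$. Choose $E\in[\mathcal P]$ and a map $E\to J'$ that is epic on homology. Let $N$ be its cone. Then $J'\to N$ is a ghost, and
$$H_{i+1}(N)=\ker\big(H_i(E)\to H_i(J')\big)\in\mathcal X.$$

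Let $Y'$ be the cone of the composite $E\to J'\to Y$. The octahedral axiom gives a triangle $N\to Y'\to J''\to\Sigma N$ whose last map factors through the ghost $\Sigma J'\to\Sigma N$. So there are exact sequences
$$0\to H_i(N)\to H_i(Y')\to H_i(J'')\to0.$$
Thus $Y'\in\mathcal H$, and the triangle $E\to Y\to Y'\to\Sigma E$ proves the lemma. $\square$

**Lemma 3.3.** $[\mathcal P]*\mathcal H\subseteq[\mathcal X]*[\mathcal X]$.

*Proof.* An object of $[\mathcal P]*\mathcal H$ is the cone of a chain map $f\colon Q\to E$, where $Q$ resolves an object of $\mathcal H$ and $E$ is a bounded complex of projectives with zero differential. The map $f$ vanishes on $B(Q)$. For large $t$ it therefore factors through the quasi-isomorphism $Q\to Q'=\tau_{\le t}Q$.

The mapping cone of $Q'\to E$ is bounded. It has the subcomplex $E\oplus\Sigma B(Q')$, with quotient $\Sigma C(Q')$. Both have zero differential, and their terms lie in $\mathcal X$ by Lemma 3.1. $\square$

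**Proposition 3.4.** *For $n\ge1$ the following are equivalent:*

- (a) $\operatorname{level}^{\mathcal X}M\le n+1$;
- (b) $M\in\operatorname{smd}([\mathcal P]^{*n}*\mathcal H)$;
- (c) $g_{\mathcal X}(M)\le n$.

*Proof.* Applying Lemma 3.2 repeatedly, and then Lemma 3.3, gives
$$[\mathcal X]^{*(n+1)}\subseteq\mathcal H^{*(n+1)}\subseteq[\mathcal P]^{*n}*\mathcal H\subseteq[\mathcal P]^{*(n-1)}*[\mathcal X]*[\mathcal X]\subseteq[\mathcal X]^{*(n+1)}.$$
So (a) and (b) are equivalent.

Assume (b). There are a triangle $U\to Y\to J\to\Sigma U$, with $U\in[\mathcal P]^{*n}$ and $J\in\mathcal H$, and maps $M\xrightarrow{s}Y\xrightarrow{r}M$ with $rs=1$. By the ghost lemma, $\gamma_nr$ vanishes on $U$, so it factors through $J$. Hence so does $\gamma_n=\gamma_nrs$. This gives (c), by (3).

Assume (c), and write $\gamma_n=vu$ with $M\xrightarrow{u}J\xrightarrow{v}M^{(n)}$ and $J\in\mathcal H$. Form a triangle
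$$Y\longrightarrow M\oplus J\xrightarrow{(\gamma_n,\,-v)}M^{(n)}\longrightarrow\Sigma Y.$$
The map $(1,u)\colon M\to M\oplus J$ lifts to $Y$, so $M$ is a summand of $Y$. The octahedral axiom, applied to the inclusion $M\to M\oplus J$ followed by $(\gamma_n,-v)$, gives a triangle $U\to Y\to J\to\Sigma U$ in which $U$ is the fibre of $\gamma_n$. Since $U\in[\mathcal P]^{*n}$, we obtain (b). $\square$

*Proof of Theorem A.* If $M\notin\mathcal H$, then $g_{\mathcal X}(M)\ge1$ and $\operatorname{level}^{\mathcal X}M\ge2$. Proposition 3.4 then gives the formula, including when a side is infinite.

If $M\in\mathcal H$, then $g_{\mathcal X}(M)=0$, and the level is at most $2$ by Proposition 3.4. It equals $1$ exactly when $M\in[\mathcal X]$, that is, when $M\cong H(M)$. $\square$

## 4. The inequalities of Theorem B

We first make the maps $\theta_a^n$ precise. Let $P$ resolve $M$, and fix $a$. Let $Q$ be a complex that agrees with $P$ in degrees $\le a$, and such that $Q_{\ge a}$ is a projective resolution of $C_a(P)$ with the canonical augmentation $P_a\to C_a(P)$. The identity in degrees $\le a$ extends to a chain map $f\colon P\to Q$, which represents $M\to\tau_{\le a}M$. Set
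$$\theta_a^n=C_{a+n}(f)\colon C_{a+n}(P)\to C_{a+n}(Q)=\Omega^nC_a(P).$$

A null-homotopic map $P\to P'$ induces a map $C_i(P)\to C_i(P')$ that factors through $P_{i-1}$. So $C_i$ is a functor from $\mathsf D$ to the stable category $\mathcal A/\mathcal P$. Since $\mathcal P\subseteq\mathcal X$, whether $\theta_a^n$ factors through an object of $\mathcal X$ is independent of all choices.

Three facts follow from the construction.

- **(F1)** The map $\theta_a^n$ can be computed from $\partial_{a+1},\dots,\partial_{a+n+1}$ alone.
- **(F2)** If $H_i(M)=0$ for $a<i\le a+n$, we may take $Q_i=P_i$ and $f_i=1$ for $i\le a+n+1$. Then $\theta_a^n$ is the identity. So it factors through $\mathcal X$ if and only if $C_{a+n}(P)\in\mathcal X$.
- **(F3)** The map $\theta_a^1$ is the canonical epimorphism $C_{a+1}(P)\to B_a(P)$. If $\delta_{\mathcal X}(M)=0$, then all $C_i(P)$ lie in $\mathcal X$, so every $\theta_a^1$ also factors through $\mathcal X$.

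### The lower bounds

**Lemma 4.1.** *If $n\ge g_{\mathcal X}(M)$, then every $\theta_a^n$ factors through an object of $\mathcal X$.*

*Proof.* For $n=0$ this is Lemma 3.1. For $n\ge1$ we use truncation maps, as in [JC] and [AGMSV]:
$$P\xrightarrow{f}Q\to Q_{\ge a+1}\to\cdots\to Q_{\ge a+n}.$$
The homology of $Q$ lies in degrees $\le a$. For $j>a$, the homology of $Q_{\ge j}$ lies in degree $j$. So the displayed map is a composite of $n$ ghosts, and it factors through some $J\in\mathcal H$.

Apply the functor $C_{a+n}$. In $\mathcal A/\mathcal P$, the map $\theta_a^n$ factors through $C_{a+n}$ of a resolution of $J$. That object lies in $\mathcal X$ by Lemma 3.1. $\square$

Lemma 4.1 and Theorem A give
$$\delta_{\mathcal X}(M)+1\le g_{\mathcal X}(M)+1\le\operatorname{level}^{\mathcal X}M.$$
If $n=\delta_{\mathcal X}(M)$ is finite, then (F2) with $a=\sup M$ gives $\dim_{\mathcal X}M\le\sup M+n$. This proves the first two inequalities of Theorem B.

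### The upper bound

**Lemma 4.2.** *Let $d\ge1$, and suppose that $\theta_a^d$ factors through an object of $\mathcal X$. Then there are a complex $E$ of projectives, concentrated in degrees $a+1,\dots,a+d$, and subobjects $K_i\subseteq P_i\oplus E_i$ for $a<i\le a+d$, such that:*

1. *$K_i$ and $(P_i\oplus E_i)/K_i$ lie in $\mathcal X$;*
2. *$\partial K_{a+1}=0$, and $\partial K_i\subseteq K_{i-1}$ for $i>a+1$;*
3. *$B_{a+d}(P)\subseteq K_{a+d}$.*

*Proof.* Write $\theta_a^d$ as $C_{a+d}(P)\xrightarrow{u}X\xrightarrow{v}C_{a+d}(Q)$ with $X\in\mathcal X$. Consider the complex
$$N=(0\to X\to Q_{a+d-1}\to Q_{a+d-2}\to\cdots),$$
with $X$ in degree $a+d$ and first differential induced by $v$. The maps $u$ and $f$ give a chain map $P\to N$ that is the identity in degrees $\le a$.

Let $E$ be the direct sum of the following complexes, each with its evident chain map to $N$:

- for each $i$ with $a+2\le i\le a+d$, a complex $V\xrightarrow{1}V$ in degrees $i$ and $i-1$, where $V$ is a projective mapping onto $N_i$;
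- a projective in degree $a+1$ mapping onto $Z_{a+1}(N)$.

The resulting chain map $\pi\colon P\oplus E\to N$ is epic in degrees $a+2,\dots,a+d$. The image of $\pi_{a+1}$ contains $Z_{a+1}(N)$. It also maps onto $B_a(N)$, because
$$B_a(P)=\partial\pi(P_{a+1})\subseteq B_a(N)\subseteq B_a(Q)=B_a(P).$$
So $\pi_{a+1}$ is epic as well.

Put $K_i=\ker\pi_i$. Property (1) holds because $\mathcal X$ is resolving. Properties (2) and (3) hold because $\ker\pi$ is a subcomplex that is zero in degree $a$ and equals $P_{a+d+1}$ in degree $a+d+1$. $\square$

Now assume that $\delta_{\mathcal X}(M)$ is finite, and put $d=\max\{1,\delta_{\mathcal X}(M)\}$. Every $\theta_a^d$ factors through $\mathcal X$, by definition or by (F3). After a shift, assume $P_i=0$ for $i\le0$. Choose a multiple $t$ of $d$ with $t\ge\sup M+d$. Then $C_t(P)\in\mathcal X$ by (F2).

Apply Lemma 4.2 to $P$ for each of $a=0,d,\dots,t-d$. The resulting complexes lie in disjoint ranges of degrees; let $E$ be their direct sum. Put $Y=\tau_{\le t}P\oplus E$, so that $Y\cong M\oplus E$ in $\mathsf D$.

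Replace $K_t$ by its image $K_t/B_t(P)$ in $Y_t=C_t(P)\oplus E_t$. This image is the kernel of an epimorphism between objects of $\mathcal X$, so it lies in $\mathcal X$. Thus $K_i$ and $Y_i/K_i$ lie in $\mathcal X$ for all $1\le i\le t$.

Write each such $i$ as $a+j$ with $d\mid a$ and $1\le j\le d$. Define
$$Y^s_i=\begin{cases}0&\text{if }s<j,\\ K_i&\text{if }j\le s<d+j,\\ Y_i&\text{if }s\ge d+j.\end{cases}$$
Then $Y^0=0$ and $Y^{2d}=Y$.

We check that $\partial Y_i^s\subseteq Y_{i-1}^{s-1}$. For $j\ge2$ this follows from $\partial K_i\subseteq K_{i-1}$. For $j=1$ we have $\partial K_{a+1}=0$ and $\partial Y_{a+1}=B_a(P)$. The latter is zero if $a=0$. Otherwise it lies in $K_a=Y_a^d$, by property (3) for the preceding range of degrees.

So $Y$ has an $\mathcal X$-filtration of length $2d$, and $\operatorname{level}^{\mathcal X}M\le2d$. This proves the last inequality of Theorem B.

### Proof of Corollary C

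(1) Suppose that $n=\delta_{\mathcal X}(M)\le b-a-1$. Then (F2), applied to $\theta^n_{b-1-n}$, gives $C_{b-1}(P)\in\mathcal X$, a contradiction. So $\delta_{\mathcal X}(M)\ge b-a$, and Theorem B applies.

(2) Put $e=\dim_{\mathcal X}N\ge1$ and $c=\min\{b,e\}$. The complex $L_{\le b}$ has no homology in degrees $0<i<c$, and $C_{c-1}(L_{\le b})=\Omega^{c-1}N\notin\mathcal X$. By part (1) its level is at least $c+1$.

The level is at most $b+1$, the number of terms. It is also at most $e+1$ by inequality (2), since the only homology objects are $N$ and $\Omega^{b+1}N$.

(3) By Theorem B, the level is at most $2$ if and only if $\delta_{\mathcal X}(M)\le1$. Now use (F3). $\square$

## 5. The factor 2 is optimal

Over a polynomial ring over a field, Gorenstein projective modules are projective [H, Proposition 2.27]. So the next proposition completes the proof of Theorem B.

**Proposition 5.1.** *For each $d\ge2$ there is a perfect complex $M$ over a polynomial ring with $\delta_{\mathcal P}(M)\le d$ and $\operatorname{level}^{\mathcal P}M\ge2d-2$.*

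*Proof.* Fix a field $k$. All tensor products in this proof are over $k$.

**Step 1: a nonzero morphism with representatives in distant degrees.** Let $S=k[x,y]$, $\alpha=(x\ \ y)$ and $\beta=(-y\ \ x)^{\mathsf T}$, so that $\alpha\beta=0$. Put $\ell=d+2$. Let $U$ be the complex
$$0\to S\xrightarrow{\beta}S^2\xrightarrow{\beta\alpha}\cdots\xrightarrow{\beta\alpha}S^2\xrightarrow{\alpha}S\to0$$
in degrees $\ell+1,\dots,0$. Let $\varphi\colon U\to\Sigma^2U$ be the chain map whose only nonzero component is $\alpha\colon U_2\to U_0$.

The maps $(-1)^i\mathrm{id}\colon U_i\to U_{i-1}$, for $2\le i\le\ell$, form a homotopy from $\varphi$ to a chain map $\varphi'$ whose only nonzero component is in degree $\ell+1$.

We claim that $\varphi$ is not null-homotopic. A null-homotopy $h_i\colon U_i\to U_{i-1}$ would satisfy
$$\alpha=\alpha h_2+h_1\beta\alpha,\qquad 0=\beta\alpha h_i+h_{i-1}\beta\alpha\quad(3\le i\le\ell),\qquad 0=\beta\alpha h_{\ell+1}+h_\ell\beta.$$
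Let $\bar h_i$ be the constant term of the matrix $h_i$. Note that $\beta$ is injective, and that a constant matrix $c$ with $\alpha c=0$ is zero. The linear part of the first equation gives $\bar h_2=I$. The quadratic parts of the middle equations then give $\bar h_i=(-1)^iI$ for $2\le i\le\ell$. The linear part of the last equation is $\bar h_\ell\beta=0$, a contradiction.

**Step 2: the complex.** Put $m=d-1$. Let $K$ be the Koszul complex on the variables of $T=k[z_1,\dots,z_{2m-1}]$. It is the cone of a chain map
$$\psi\colon K'=\Sigma^{-1}K_{\ge m}\longrightarrow K''=K_{\le m-1}$$
concentrated in degree $m-1$. Over $S\otimes T$, set
$$M=\operatorname{cone}(\varphi\otimes\psi)\cong\operatorname{cone}(\varphi'\otimes\psi),\qquad E=\Sigma(U\otimes K')\oplus(\Sigma^2U\otimes K'').$$

**Step 3: $\delta_{\mathcal P}(M)\le d$.** Since $S$ has global dimension $2$, inequality (2) shows that $U$ is a summand of an object of $[\mathcal P]^{*3}$. Written as an iterated mapping cone, that object has a $\mathcal P$-filtration of length $3$. The complexes $K'$ and $K''$ have $m$ terms each, so they have $\mathcal P$-filtrations of length $m$. The tensor product filtrations have length $m+2$.

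Hence $\operatorname{level}^{\mathcal P}E\le d+1$. By Theorem A and Lemma 4.1, all the maps $\theta_a^d$ of $E$ factor through projectives.

The first cone representing $M$ differs from $E$ only in $\partial_{m+2}$. The second differs from $E$ only in $\partial_{\ell+m+1}$. These indices differ by $d+1$. So, for each $a$, at least one of the cones has the same differentials $\partial_{a+1},\dots,\partial_{a+d+1}$ as $E$. By (F1), the map $\theta_a^d$ of $M$ factors through a projective.

**Step 4: the level.** Consider the exact functor
$$\Phi=\operatorname{Hom}_S(U,-)\colon\mathsf D^b(\operatorname{Mod}(S\otimes T))\to\mathsf D^b(\operatorname{Mod}T).$$
For a free $T$-module $V$, we have $\Phi(S\otimes V)\cong H(\operatorname{Hom}_S(U,S))\otimes V\in[\mathcal P]$. So $\Phi$ does not increase projective level.

We have $\Phi(M)\cong\operatorname{cone}(\varphi_*\otimes\psi)$, where
$$\varphi_*\colon\operatorname{Hom}_S(U,U)\to\operatorname{Hom}_S(U,\Sigma^2U).$$
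In the homotopy category of $k$-vector spaces, $\varphi_*$ is isomorphic to $H(\varphi_*)$. By Step 1, $H_0(\varphi_*)$ is nonzero on the class of the identity. So $\varphi_*$ has $\mathrm{id}_k$ as a direct summand, and $K=\operatorname{cone}\psi$ is a summand of $\Phi(M)$. By (1),
$$\operatorname{level}^{\mathcal P}M\ge\operatorname{level}^{\mathcal P}K\ge\operatorname{pd}_Tk+1=2d-2.\qquad\square$$

## 6. Proof of Theorem D

### The counterexample

Put $\Lambda=k[x,y]/(x,y)^2$ and $\Gamma=k[z,w]/(z,w)^2$, so that $R=\Lambda\otimes_k\Gamma$. Let $\mathfrak m$ be the maximal ideal of $R$. Let $L^\Lambda$ and $L^\Gamma$ be the minimal free resolutions of $k$ over $\Lambda$ and $\Gamma$. Then $L=L^\Lambda\otimes_kL^\Gamma$ is the minimal free resolution of $k$ over $R$.

**Lemma 6.1.** *Every finitely generated Gorenstein projective $R$-module is free.*

*Proof.* Such a module is $C_0(P)$ for an acyclic complex $P$ of finitely generated free modules [LC, Theorems 4.1.4 and 4.2.6].

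Tensoring $P$ with the exact sequence $0\to\Lambda^2\to R\to\Lambda\to0$ gives
$$H_{i+1}(P\otimes_R\Lambda)\cong H_i(P\otimes_R\Lambda)^2\quad\text{for all }i\in\mathbb Z.$$
The dimensions of these spaces are finite and divisible by every power of $2$, so they are zero.

The same argument with $0\to k^2\to\Lambda\to k\to0$ now shows that $P\otimes_Rk$ is acyclic. Hence $\operatorname{Tor}_1^R(C_0(P),k)=0$, and $C_0(P)$ is free. $\square$

**Lemma 6.2.** *There are a totally acyclic complex $T$ of free $R$-modules with $\partial T\subseteq\mathfrak mT$, and a chain map $\rho\colon T\to L$ with $\rho(T_i)\not\subseteq\mathfrak mL_i$ for all $i\ge0$.*

*Proof.* Let $W$ be a vector space of countably infinite dimension. Fix a decomposition $W\cong W\oplus W$, with projections $\pi_1,\pi_2$ and inclusions $\iota_1,\iota_2$ in $\operatorname{End}_kW$. For all $i\in\mathbb Z$, put
$$T_i^\Lambda=\Lambda\otimes_kW,\quad\partial=x\otimes\pi_1+y\otimes\pi_2;\qquad T_i^\Gamma=\Gamma\otimes_kW,\quad\partial=z\otimes\iota_1+w\otimes\iota_2.$$

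The differential of $T^\Lambda$ maps $1\otimes W$ bijectively onto $(kx\oplus ky)\otimes W$, and it kills the latter. So $T^\Lambda$ is acyclic.

Write $(-)^\vee$ for the $k$-dual, and let $1^*,z^*,w^*$ be the dual basis of $\Gamma^\vee$. The differential of $\Gamma^\vee\otimes_\Gamma T^\Gamma$ maps $(kz^*\oplus kw^*)\otimes W$ bijectively onto $1^*\otimes W$, and it kills the latter. So this complex is acyclic too.

Let $T=T^\Lambda\otimes_kT^\Gamma$, totalized with direct sums. By the Künneth formula, both $T$ and
$$R^\vee\otimes_RT\cong(\Lambda^\vee\otimes_\Lambda T^\Lambda)\otimes_k(\Gamma^\vee\otimes_\Gamma T^\Gamma)$$
are acyclic. Every projective $R$-module has the form $R\otimes_kV\cong\operatorname{Hom}_k(R^\vee,V)$ for a vector space $V$. Therefore
$$\operatorname{Hom}_R(T,R\otimes_kV)\cong\operatorname{Hom}_k(R^\vee\otimes_RT,V)$$
is acyclic, and $T$ is totally acyclic.

The complex $T^\Lambda_{\ge0}$ is a free resolution of $W$, viewed as a $\Lambda$-module through $k$. Lift maps $k\to W\to k$ with composite $1$ to chain maps $L^\Lambda\to T^\Lambda_{\ge0}\to L^\Lambda$. By minimality, their composite is the identity modulo $(x,y)$. So $T^\Lambda\to T^\Lambda_{\ge0}\to L^\Lambda$ is nonzero modulo $(x,y)$ in every degree $i\ge0$.

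Next, lift a surjection $C_0(T^\Gamma)\to k$ to a chain map $T^\Gamma_{\ge0}\to L^\Gamma$. The composite $T^\Gamma\to L^\Gamma$ is nonzero modulo $(z,w)$ in degree $0$. The tensor product of the two maps is the required $\rho$. $\square$

*Proof of Theorem D(1).* Choose bases of the free modules $T_i$. By descending induction, choose summands $T_i'\subseteq T_i$ for $m\le i\le2m$, each spanned by finitely many basis elements, such that
$$\rho(T'_{2m})\not\subseteq\mathfrak mL_{2m}\qquad\text{and}\qquad\partial T_i'\subseteq T'_{i-1}\quad(m<i\le2m).$$
Define the perfect complex
$$F=\Big(T'_{2m}\to\cdots\to T'_{m+1}\xrightarrow{\binom{\partial}{0}}T'_m\oplus L_m\xrightarrow{(\partial\rho,\ \partial)}L_{m-1}\to\cdots\to L_0\Big).$$
The map $\rho$ on the $T_i'$ and the identity on the $L_i$ define a chain map $f\colon F\to L$.

*The $\widetilde{\mathsf G}$-level.* By Lemma 6.1, this is the level with respect to finitely generated projectives. It is at most $2m+1$, the number of terms. The map
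$$F\xrightarrow{f}L\to L_{\ge1}\to\cdots\to L_{\ge2m}$$
is a composite of $2m$ ghosts. Since $\partial F_{2m}\subseteq\mathfrak mF_{2m-1}$ and $L$ is minimal, a null-homotopy would force $f(F_{2m})\subseteq\mathfrak mL_{2m}$. So the composite is nonzero. By the ghost lemma, the level is $2m+1$.

*The $\mathsf G$-level.* We have $H_i(F)=0$ for $0<i<m$. The module $C_{m-1}(F)=\Omega^{m-1}k$ is finitely generated and not free, so it is not in $\mathsf G$. Corollary C(1) gives $\operatorname{level}^{\mathsf G}F\ge m+1$.

For the reverse inequality, note that $C_m(F)\to B_{m-1}(F)$ factors through $C_m(T)\oplus L_m\in\mathsf G$. Apply Lemma 4.2 with $a=m-1$ and $d=1$. It gives a projective module $E$, placed in degree $m$, and a submodule $K\subseteq Y_m$, where $Y=F\oplus E$, such that
$$B_m(Y)\subseteq K\subseteq Z_m(Y),\qquad K\in\mathsf G,\qquad Y_m/K\in\mathsf G.$$
Put $Y^0=0$, $Y^{m+1}=Y$, and
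$$Y^s=\bigoplus_{0\le i<s}F_i\ \oplus\ K\ \oplus\bigoplus_{m<i<m+s}F_i\qquad(1\le s\le m).$$
This is a $\mathsf G$-filtration of length $m+1$. Hence $\operatorname{level}^{\mathsf G}F=m+1$. $\square$

### The positive case

Now let $R$ be any commutative noetherian ring. We view $\mathsf D^b(\operatorname{mod}R)$ as a full subcategory of $\mathsf D^b(\operatorname{Mod}R)$. We use two standard facts.

- If $G\in\mathsf G$ and $\operatorname{pd}N<\infty$, then $\operatorname{Ext}_R^i(G,N)=0$ for $i>0$ (see [AM, Lemma 2.4]).
- A finitely generated module of finite Gorenstein projective dimension is a quotient of a module in $\widetilde{\mathsf G}$ by a submodule of finite projective dimension [AB, Theorem 1.1].

**Lemma 6.3.** *Let $J\in\mathcal H_{\mathsf G}$, and let $W\in\mathsf D^b(\operatorname{Mod}R)$ have homology modules of finite projective dimension. Then every ghost $J\to W$ is zero.*

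*Proof.* First let $J=\Sigma^iG$ with $G\in\mathsf G$. The Ext-vanishing gives $\operatorname{Hom}(J,\tau_{>i}W)=0$. So $\operatorname{Hom}(J,W)$ embeds in $\operatorname{Hom}(J,\tau_{\le i}W)=\operatorname{Hom}_R(G,H_i(W))$, which proves this case.

In general, induct on the number of nonzero homology modules of $J$, and put $a=\inf J$. By induction, a ghost $J\to W$ vanishes on $\tau_{>a}J$. So it factors through a map $\Sigma^aH_a(J)\to W$. This map is again a ghost, and hence zero. $\square$

**Lemma 6.4.** *Let $N\in\mathsf D^b(\operatorname{mod}R)$ have homology modules of finite Gorenstein projective dimension. Then there is a map $p\colon\widetilde J\to N$, with $\widetilde J\in\mathcal H_{\widetilde{\mathsf G}}$, through which every map from an object of $\mathcal H_{\mathsf G}$ to $N$ factors.*

*Proof.* We construct $p$ so that each $H_i(p)$ is surjective with kernel of finite projective dimension, and so that $H_i(\widetilde J)=0$ whenever $H_i(N)=0$. The factorization property then follows from Lemma 6.3. Indeed, $N\to\operatorname{cone}p$ is a ghost, and the homology of $\operatorname{cone}p$ has finite projective dimension.

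Induct on the number of nonzero homology modules of $N$, the case $N=0$ being trivial. Put $a=\inf N$, and consider the truncation triangle
$$N'\to N\to\Sigma^aH_a(N)\xrightarrow{e}\Sigma N'.$$
Take $p'\colon J'\to N'$ by induction. Take a surjection $q\colon G\to H_a(N)$ with $G\in\widetilde{\mathsf G}$ and kernel of finite projective dimension.

By the factorization property of $p'$, there is a map $e'\colon\Sigma^aG\to\Sigma J'$ with $(\Sigma p')e'=e\,\Sigma^aq$. Complete $e'$ to a triangle $J'\to\widetilde J\to\Sigma^aG\to\Sigma J'$, and extend to a morphism of triangles $(p',p,\Sigma^aq)$. Then $H_a(p)$ is identified with $q$, and $H_i(p)$ with $H_i(p')$ for $i>a$. $\square$

*Proof of Theorem D(2).* Choose an Adams tower of $M$ in $\mathsf D^b(\operatorname{mod}R)$. It is also an Adams tower in $\mathsf D^b(\operatorname{Mod}R)$. The homology modules of $M^{(n)}$ are syzygies of those of $M$, so they have finite Gorenstein projective dimension.

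By Lemma 6.4, the map $\gamma_n$ factors through $\mathcal H_{\mathsf G}$ if and only if it factors through $\mathcal H_{\widetilde{\mathsf G}}$. By (3), we get $g_{\mathsf G}(M)=g_{\widetilde{\mathsf G}}(M)$. The exceptional case of Theorem A is the same for both classes, so the two levels agree. $\square$

We do not know whether, for general $M\in\mathsf D^b(\operatorname{mod}R)$, the $\widetilde{\mathsf G}$-level is bounded by a function of the $\mathsf G$-level.
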